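\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}_\eta}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{Exponential convergence to equilibrium for the semiconductor Boltzmann equation with electron--electron collisions}
\author{Claude}
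\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatially inhomogeneous semiconductor Boltzmann equation in the Brillouin zone, in dimension $d\ge2$, with the fourth-order electron--electron collision operator, Dirac-type impurity and phonon scattering rates, and external and self-consistent potentials. We prove that solutions converge exponentially in $L^2$ to a Fermi--Dirac distribution. No smallness, regularity or bound other than the Pauli constraint $0\le f\le1$ is assumed. Electron--electron collisions alone thermalize every initial datum which is not an indicator function, provided that the mean energy is below the middle of the band when the Poisson coupling is present. With optical phonons the result holds for all data, also in the presence of generation and recombination. Uniform exponential decay fails if the electron--electron collisions are removed. The proof rests on a hidden positivity of the non-compact part of the collision operator, and gives an entropy--entropy production inequality over unit time intervals.
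\end{abstract}

\noindent{\small\textbf{Keywords:} Boltzmann equation for semiconductors, electron--electron collisions, Umklapp processes, phonon scattering, Fermi--Dirac distribution, convergence to equilibrium.}

\tableofcontents

\section{Introduction}

At the semi-classical level, the electrons of a crystal are described by an occupation number $f(t,x,k)$ which solves \cite{MRS,Ju,BDG}
\begin{equation}\label{Eq}
\begin{cases}
\partial_tf+v(k)\cdot\nabla_xf-\nabla_xU_f\cdot\nabla_kf=Q(f):=Q_e(f)+Q_l(f),\\
f(0,x,k)=f_0(x,k).
\end{cases}
\end{equation}
The position $x$ ranges over the torus $\T$, and the wave vector $k$ over the Brillouin zone $B=\R^d/L^*$, where $L^*$ is the reciprocal lattice. Both carry the Lebesgue measure normalized to one. Physical constants and the lattice temperature are set to one. The function $\E(k)\ge0$ is the band energy and $v=\nabla\E$ is the velocity. The potential $U_f=V+\phi_f$ consists of a given part $V(x)$, which accounts for the doping, and a self-consistent part:
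\[
-\Delta\phi_f=\kappa\Big(\rho_f-\int_{\T}\rho_f\,dx\Big),\qquad\int_{\T}\phi_f\,dx=0,\qquad\rho_f=\int_Bf\,dk,\qquad\kappa\ge0 .
\]

We write $\bar f=1-f$, $f_i=f(k_i)$, $f'=f(k')$, and likewise for other functions of $k$. Collisions between two electrons are described by
\begin{gather*}
Q_e(f)(k_1)=-\int_{B^3}b\,R(f)\,\delta(k_1+k_2-k_3-k_4)\,\delta(\E_1+\E_2-\E_3-\E_4)\,dk_2dk_3dk_4,\\
R(f):=f_1f_2\bar f_3\bar f_4-\bar f_1\bar f_2f_3f_4 ,
\end{gather*}
with a cross-section $b\ge0$. The momentum constraint is read in $B$, so Umklapp processes are included. Collisions with the lattice are described by
\[
Q_l(f)(k)=-\int_Br(f)\,\sigma(x,k,dk'),\qquad r(f):=e^{-\E'}f\bar f'-e^{-\E}\bar ff' ,
\]
where $\sigma$ is symmetric (detailed balance). The rates given by Fermi's golden rule are singular measures,
\begin{equation}\label{golden}
\sigma(x,k,dk')=\Big(\sigma_0\,\delta(\E-\E')+\sum_{j=1}^N\sigma_j\,\delta(|\E-\E'|-\omega_j)\Big)dk',\qquad\sigma_j=\sigma_j(x,k,k')\ge0 .
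\end{equation}
The first term models impurities and acoustic phonons, and the others model optical phonons of energies $\omega_j$.

Equation \eqref{Eq} preserves the Pauli constraint $0\le f\le1$ and the \emph{mass} $\rM(f)=\iint f\,dkdx$. The \emph{energy} and the \emph{entropy} are
\[
\rW(f)=\iint\Big(\E+V+\frac12\phi_f\Big)f\,dkdx,\qquad\rS(f)=-\iint(f\log f+\bar f\log\bar f)\,dkdx .
\]
The \emph{free energy} $\rH=\rW-\rS$ decreases in time, and $\rW$ is conserved if the lattice scattering is elastic. One therefore expects convergence to a \emph{global equilibrium}
\begin{equation}\label{equil}
F(x,k)=\frac1{1+e^{\beta(\E(k)+U_F(x))-\alpha}},\qquad\alpha,\beta\in\R ,
\end{equation}
with $\beta=1$ if energy is exchanged with the lattice. We prove this, with an exponential rate, for large data.

The known decay results concern $Q_e=0$, $\kappa=0$, and a kernel $\sigma$ which is a function bounded between two positive constants. For the parabolic band, Neumann and Schmeiser \cite{NS} obtained algebraic decay under regularity bounds, and Mouhot and Neumann \cite{MN} obtained exponential decay near equilibrium. Pirner and Toshpulatov \cite{PT} proved exponential decay for data lying between two Fermi--Dirac distributions. Toshpulatov \cite{T} extended this to the Brillouin zone and to external potentials. That paper names three further models as out of reach: singular scattering rates, the fourth-order operator $Q_e$, and the electron--hole system with generation and recombination \cite{Po}. For the rates \eqref{golden}, it is known that a single phonon energy produces infinitely many local equilibria \cite{Ma,MPS}.

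Much less is known about $Q_e$ in the Brillouin zone. Its collisional invariants were found by Spohn \cite{Sp}. Well-posedness of a spatially homogeneous version with spin is proved in \cite{LMS}. Ben Abdallah, Desvillettes and G\'enieys \cite{BDeG} estimated the entropy production of $Q_e$ together with elastic scattering, under a nondegeneracy hypothesis on the solution. For fermions with velocities in $\R^3$, global solutions were constructed in \cite{Do,Li}. Rates of convergence are available in the homogeneous case \cite{BL} and in perturbative regimes, see e.g.\ \cite{OW}. For the classical Boltzmann equation, the large-data rates of \cite{DV,GMM} are conditional on uniform regularity bounds. We know of no earlier rate of convergence for \eqref{Eq} with $Q_e\neq0$ and large data.

In this paper we treat the three features listed in \cite{T} together, and we allow a self-consistent field of any strength. The operator $Q_e$ has no comparison principle, so the two-sided bounds on which \cite{PT,T} rely are unavailable. Moreover, its entropy production vanishes on certain indicator functions, which need not be Fermi--Dirac distributions even of zero temperature. Instead of a modified entropy, we prove the inequality
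\begin{equation}\label{key}
\rH(f(t))-\rH(f(t+1))\ \ge\ \gamma\,\big(\rH(f(t))-\rH(f_\infty)\big),\qquad\gamma>0 .
\end{equation}
The argument is by contradiction and velocity averaging, in the manner of Guo's time-integrated estimate for the linearized Boltzmann operator \cite{Gu}. Three facts make it work for large data.
\begin{itemize}
\item On the collision manifold, products of three of the factors $f_1,\dots,f_4$ are weakly continuous. Products of four are not, but the only one that we meet has a favourable sign. Hence small entropy production excludes oscillations in $k$.
\item As a result, a coercivity estimate around Fermi--Dirac distributions holds for \emph{all} $0\le f\le1$.
\item In the limit of zero entropy production, the set $\{0<f<1\}$ is independent of $k$ and is transported by the Vlasov flow. It is therefore empty or the whole space.
\end{itemize}

Section 2 contains the statements. Solutions are constructed in Section 3, and the entropy is studied in Section 4. Section 5 is devoted to the collision operator. The convergence theorems are proved in Section 6, and Section 7 contains the examples.

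\section{Main results}

We first define $Q_e$ precisely. On $\Gamma=\{k_1+k_2=k_3+k_4\}\subset B^4$ let $\Omega=\E_1+\E_2-\E_3-\E_4$. Any three of the $k_i$ are coordinates on $\Gamma$, and if $k_l$ is eliminated then
\begin{equation}\label{grad}
\nabla_{k_m}\Omega=\pm(v_m-v_l),\qquad m\ne l .
\end{equation}
Let $\cM$ be the set of zeros of $\Omega$ at which the four velocities are not all equal. It is a smooth hypersurface, whose points we call \emph{collisions}. It carries the measure $\nu_0=\delta(\Omega)\,dk_1dk_2dk_3$, that is, surface measure divided by $|\nabla\Omega|$. We set $\nu=b\,\nu_0$ and $\sigma_x=\sigma(x,k,dk')dk$. Our assumptions are the following, for some $\Lambda>0$.
\begin{itemize}
\item[(A1)] $d\ge2$, $\E\in C^\infty(B)$, $\det\nabla^2\E\ne0$ almost everywhere, and $\Delta V\in L^\infty(\T)$.
\item[(A2)] $b\ge0$ is continuous on $\cM$ and invariant under $k_1\leftrightarrow k_2$ and $(k_1,k_2)\leftrightarrow(k_3,k_4)$. It is positive at collisions with at least three different velocities. The collision frequency is bounded: $\nu=\nu_{k_1}dk_1$ with $\nu_{k_1}(\cM)\le\Lambda$.
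\item[(A3)] $\sigma$ is a non-negative measurable kernel, $\sigma_x$ is symmetric, and $\sigma(x,k,B)\le\Lambda$.
\end{itemize}
Thus $Q_e(f)(k_1)=-\int R(f)\,d\nu_{k_1}$. Let $[\E_-,\E_+]$ be the range of $\E$. For a regular value $z$ of $\E$ let $m_z=\delta(\E-z)dk$. We distinguish two cases.
\begin{itemize}
\item[(I)] \emph{Isolated electrons.} $\E=\E'$ holds $\sigma_x$-a.e.\ for a.e.\ $x$. This includes $\sigma=0$.
\item[(P)] \emph{Optical phonons.} For some $\omega\in(0,\frac12(\E_+-\E_-)]$, the measure $\delta(\E'-\E-\omega)dkdk'=\int m_z\otimes m_{z+\omega}\,dz$ is absolutely continuous with respect to $\sigma_x$ for a.e.\ $x$. Each surface $\{\E=z\}$ with $\E_-<z<\E_+$ contains two points with linearly independent velocities.
\end{itemize}
In case (P), the term global equilibrium always refers to \eqref{equil} with $\beta=1$. For $\eta>0$, let $\X$ be the set of measurable $f:\T\times B\to[0,1]$ such that $\eta\le\rM(f)\le1-\eta$ in case (P). In case (I), let $\X$ be the set of those for which $\rS(f)\ge\eta$ and
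\begin{equation}\label{low}
\kappa=0\qquad\text{or}\qquad\rW(f)\le\rM(f)\Big(\int_B\E\,dk+\min V\Big).
\end{equation}
A \emph{solution} is a function $f\in C([0,\infty);L^1(\T\times B))$ with $0\le f\le1$ which satisfies \eqref{Eq} in the sense of distributions.

\begin{theorem}\label{main}
Assume (A1)--(A3). For every measurable $0\le f_0\le1$ there is a solution of \eqref{Eq}, and it is unique if $\kappa=0$.

Assume also (I) or (P), and let $\eta>0$. There are constants $c,\lambda>0$, depending only on $\eta$ and on the coefficients of \eqref{Eq}, with the following property. If $f_0\in\X$, there is exactly one global equilibrium $f_\infty$ having the mass of $f_0$ and, in case (I), the energy of $f_0$. Every solution with initial datum $f_0$ satisfies
\begin{equation}\label{decay}
\|f(t)-f_\infty\|_{L^2(\T\times B)}\le c\,e^{-\lambda t}\,\|f_0-f_\infty\|_{L^2(\T\times B)},\qquad t\ge0 .
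\end{equation}
\end{theorem}

In case (P) the theorem covers all data, since the masses $0$ and $1$ correspond to the trivial solutions $0$ and $1$. In case (I) it covers all data satisfying \eqref{low} that are not indicator functions. Restarting at a later time gives a dichotomy under \eqref{low}: \emph{either $f(t)$ is an indicator function for all $t$ and $Q(f)\equiv0$, or $f(t)$ converges exponentially to $f_\infty$.} Condition \eqref{low} excludes negative temperatures when the Poisson coupling is present. For $\kappa=0$ they are allowed.

Assumption (A1) holds if $\E$ is analytic and has one nondegenerate critical point. The frequency bound in (A2) is a cutoff assumption of the kind used in \cite{Do}. For bounded $b$ it follows from the $\ell^3$-dispersivity condition of \cite{LMS}. In Lemma \ref{tb} we show that the tight-binding band
\begin{equation}\label{TB}
\E(k)=\sum_{j=1}^d(1-\cos k^{(j)}),\qquad B=(\R/2\pi\mathbb Z)^d,
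\end{equation}
satisfies (A1), (A2) and the geometric condition in (P) with the constant cross-section $b=1$, for every $d\ge2$. For the rates \eqref{golden}, the first condition in (P) asks that one coefficient $\sigma_j$, with $\omega_j$ at most half the band width, be positive almost everywhere.

To describe generation and recombination, we replace $B$ by $B\times\{1,2\}$, again with total measure one. The two copies are the conduction and valence bands, and on the latter $1-f$ is the distribution of holes. The part of $Q_l$ which connects the two copies is the generation--recombination operator.

\begin{theorem}\label{bip}
Suppose that $Q_e$ acts in each band separately, that (A1), (A2) and (P) hold in each band, and that (A3) holds on $B\times\{1,2\}$. Suppose that the pairs $(k,k')$ lying in different bands have positive measure for $\sigma_x\,dx$. Then the conclusions of Theorem \ref{main} in case (P) hold, with the same $\alpha$ in both bands.
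\end{theorem}

Neither the restriction on $f_0$ in case (I) nor the operator $Q_e$ can be dropped.

\begin{proposition}\label{sharp}
(a) For the band \eqref{TB} with $V=0$ and $\sigma=0$, there are stationary solutions $f=\one_Y(k)$ which satisfy \eqref{low} and carry a non-zero current $\int_Bvf\,dk$.

(b) Assume (A1) and (A3), let $b=0$ and $\kappa=0$, and let $\sigma$ have the form \eqref{golden}. Let $F$ be given by \eqref{equil} with $\beta=1$. There are solutions $f_n$ with the mass of $F$, whose initial data lie between two fixed equilibria, such that
\[
\lim_{n\to\infty}\frac{\|f_n(t)-F\|_{L^2}}{\|f_n(0)-F\|_{L^2}}=1\qquad\text{for every }t\ge0 .
\]
\end{proposition}

Part (b) shows that the estimate of \cite{T} is false for the golden rule rates, whatever the phonon energies. Theorem \ref{main} shows that an arbitrarily weak electron--electron interaction restores it. In contrast with \cite{T}, our constants are not explicit, and the unbounded zone $B=\R^d$ is not covered. For $\kappa>0$ we do not prove uniqueness, but \eqref{decay} holds for every solution.

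\section{Existence and uniqueness}

Let $\cT_U=\partial_t+v\cdot\nabla_x-\nabla_xU\cdot\nabla_k$, where $\Delta_xU$ is bounded. Then $\nabla_xU$ is bounded, log-Lipschitz in $x$, and bounded in $W^{1,p}(\T)$ for all $p<\infty$. Hence the characteristics define a measure-preserving flow. By \cite{DL1}, a bounded distributional solution of $\cT_Ug=G$ with $G$ bounded is obtained by integrating along this flow. It is continuous in time with values in $L^1$, and
\begin{equation}\label{chain}
\cT_U\Phi(g)=\Phi'(g)G\qquad\text{for all }\Phi\in C^1(\R).
\end{equation}

\begin{theorem}\label{exist}
Under (A1)--(A3), equation \eqref{Eq} has a solution for every $0\le f_0\le1$. It is unique if $\kappa=0$.
\end{theorem}

\begin{proof}
By symmetry, all one-point marginals of $\nu$ and $\sigma_x$ are at most $\Lambda\,dk$. So, for functions with values in $[0,1]$,
\begin{equation}\label{lip}
\|Q(f)-Q(g)\|_{L^1}\le C\|f-g\|_{L^1},\qquad0\le Q(f)+2\Lambda f\le2\Lambda,\qquad\int_BQ(f)\,dk=0 .
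\end{equation}
Fix $U$. Given $f$, let $g$ solve $\cT_Ug+2\Lambda g=Q(f)+2\Lambda f$ with $g(0)=f_0$. By \eqref{lip}, the map $f\mapsto g$ preserves the bounds $0\le f\le1$ and is a contraction in $C([0,T];L^1)$ for small $T$ independent of the data. Thus $\cT_Uf=Q(f)$ has a unique global solution $f[U]$. This settles the case $\kappa=0$.

For $\kappa>0$, let $\mathcal K$ be the set of $\rho(t,x)\in[0,1]$, $t\in[0,1]$, which have mass $\rM(f_0)$ and are $\|v\|_\infty$-Lipschitz in time with values in $\dot H^{-1}(\T)$. It is convex and compact for uniform convergence in $\dot H^{-1}$. To $\rho\in\mathcal K$ we associate its potential $U$, and then $\rho_{f[U]}$. The latter belongs to $\mathcal K$ because
\begin{equation}\label{cont}
\partial_t\rho_f+\operatorname{div}j_f=0,\qquad j_f=\int_Bvf\,dk .
\end{equation}
If $\rho_n\to\rho$ in $\mathcal K$, then $\nabla U_n\to\nabla U$ uniformly, and the flows converge uniformly by Osgood's lemma. Compositions of a fixed $L^1$ function with these measure-preserving flows converge in $L^1$. Duhamel's formula, \eqref{lip} and Gr\"onwall's lemma then give $f[U_n](t)\to f[U](t)$ in $L^1$ for each $t$. So the map is continuous, and Schauder's theorem gives a solution on $[0,1]$. We repeat the construction on $[1,2]$, and so on.
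\end{proof}

\section{Relative entropy}

From now on we assume (A1)--(A3), and (I) or (P). We put $Lu=u_1+u_2-u_3-u_4$ and
\[
\D(f)=\int_{\T}\Big(\frac14\int R(f)^2d\nu+\frac12\int r(f)^2d\sigma_x\Big)dx .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{QD}
\|Q(f)\|_{L^2(\T\times B)}^2\le C\,\D(f).
\end{equation}

\begin{lemma}\label{Hthm}
Every solution conserves $\rM$, conserves $\rW$ in case (I), and satisfies
\[
\rH(f(t))+\int_s^t\D(f(\tau))\,d\tau\le\rH(f(s)),\qquad0\le s\le t .
\]
In particular, $\X$ is invariant under the evolution.
\end{lemma}

\begin{proof}
By \eqref{cont}, the mass is conserved and $\frac d{dt}\int(V+\frac12\phi_f)\rho_f=\int\nabla U_f\cdot j_f$. Testing \eqref{Eq} with $\E$ and adding, we find $\frac d{dt}\rW=\iint\E\,Q(f)$. This vanishes in case (I).

For $0<\eps\le1$ let $\psi_\eps=\log\frac{f+\eps}{\bar f+\eps}$ and $\rS_\eps=-\iint\big((f+\eps)\log(f+\eps)+(\bar f+\eps)\log(\bar f+\eps)\big)$. By \eqref{chain} and symmetry,
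\[
-\frac d{dt}(\rW-\rS_\eps)=\int_{\T}\Big(\frac14\int R(f)\,L\psi_\eps\,d\nu+\frac12\int r(f)(\psi_\eps+\E-\psi_\eps'-\E')\,d\sigma_x\Big)dx .
\]
Since $f\psi_\eps\ge-2$ and $-\bar f\psi_\eps\ge-2$, both integrands are bounded below uniformly in $\eps$. Write $R(f)$ or $r(f)$ as the difference $p-p'$ of its two products, so that $p,p'\in[0,1]$. If $p=p'$ the integrand is zero. Otherwise it tends to $(p-p')\log(p/p')\in[(p-p')^2,\infty]$ as $\eps\to0$. We integrate in time and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{rel}
Let $f\in\X$, and let $F$ be a global equilibrium with the mass of $f$ and, in case (I), its energy. Then $\beta\kappa\ge0$, $F\in\X$, and
\begin{equation}\label{equiv}
2\|f-F\|_{L^2}^2\le\rH(f)-\rH(F)\le C\|f-F\|^2_{L^2},
\end{equation}
where $C$ depends only on the coefficients and on bounds for $|\alpha|,|\beta|$. There is at most one such $F$.
\end{lemma}

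\begin{proof}
If $\beta<0$, then $F$ is a strictly increasing function of $\E$, so $\int\E F\,dk>\rho_F\int\E\,dk$. As $\int\phi_F\rho_F\ge0$, condition \eqref{low} then forces $\kappa=0$. Next, with $g=f-F$,
\begin{equation}\label{Wexp}
\rW(f)-\rW(F)=\iint(\E+U_F)g+\frac12\int\phi_g\rho_g .
\end{equation}
Using $\log(F/\bar F)=\alpha-\beta(\E+U_F)$ and $\iint g=0$, we obtain
\[
\iint\Big(f\log\frac fF+\bar f\log\frac{\bar f}{\bar F}\Big)+\frac\beta2\int\phi_g\rho_g=\rS(F)-\rS(f)+\beta\big(\rW(f)-\rW(F)\big).
\]
In both cases the right hand side equals $\rH(f)-\rH(F)$. The first integrand on the left lies between $2g^2$ and $g^2/(F\bar F)$, and $0\le\beta\int\phi_g\rho_g\le C\|g\|_{L^2}^2$. This proves \eqref{equiv}. In case (I) it gives $\rS(F)\ge\rS(f)$, so $F\in\X$. Applying \eqref{equiv} to two such equilibria, in both orders, shows that they coincide.
\end{proof}

\section{Collision operator}

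In this section all functions depend on $k$ only. A \emph{Fermi--Dirac function} is a function $1/(1+e^{\beta\E-a})$ with $a,\beta\in\R$. The symbol $\wto$ denotes weak-$*$ convergence in $L^\infty$, unless stated otherwise.

We use three standard properties of a submersion. Preimages of null sets are null. Preimages of non-null subsets of the image are non-null. Smooth compactly supported densities are pushed forward to smooth densities. By (A1), $v$ is a local diffeomorphism outside a closed null set. Hence $v(B)$ has interior points, and preimages of null sets under $v$ are null. In particular, $v(k)\ne v(p)$ for a.e.\ $(k,p)$.

\subsection{The collision manifold}

Let $\{i,j,m,l\}=\{1,2,3,4\}$. By \eqref{grad},
\begin{equation}\label{sub}
\text{the projection $(k_i,k_j):\cM\to B^2$ is a submersion where $v_m\ne v_l$.}
\end{equation}
Let $\cG\subset\cM$ be the open set where the four velocities are distinct and the four Hessians $\nabla^2\E(k_i)$ are invertible.

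\begin{lemma}\label{geo}
(a) $\nu_0(\cM\setminus\cG)=0$. In particular, $\nu$ and $\nu_0$ have the same null sets.

(b) There is a measure $\pi=\pi_{k_1}dk_1\le C\nu$, where the $\pi_{k_1}$ are probability measures, whose marginals on $(k_1,k_2)$, $(k_1,k_3)$ and $(k_1,k_4)$ have smooth densities.
\end{lemma}

\begin{proof}
(a) By \eqref{sub}, almost everywhere on $\{v_m\ne v_l\}$ we have $v_i\ne v_j$, and the Hessians at $k_i,k_j$ are invertible. Exchanging the two pairs, so are those at $k_m,k_l$. The sets $\{v_m\ne v_l\}$ cover $\cM$, so almost everywhere all Hessians are invertible. There, each equation $v_i=v_j$ defines a submanifold of $\Gamma$ of codimension $d\ge2$, which is $\nu_0$-null.

(b) Let $\cM'$ be the open set of collisions at which $v_2,v_3,v_4$ are distinct. We claim that every $k_1$ occurs in $\cM'$. Choose $k_3=k_1+q$ with an invertible Hessian and $v_3\ne v_1$. The function $p\mapsto\Omega(k_1,p+q,k_3,p)$ vanishes at $p=k_1$, with gradient $v_3-v_1\ne0$. Since $d\ge2$, it has other zeros $p$ arbitrarily close to $k_1$. For these, $v_2\ne v_3$ because $v$ is injective near $k_3$, and $v_4\notin\{v_2,v_3\}$ by continuity. This proves the claim.

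On $\cM'$ we have $b>0$, and the three projections $(k_1,k_j)$ are submersions. As $B$ is compact, there is $0\le\chi\in C_c^\infty(\cM')$ such that the $k_1$-marginal of $\chi\nu_0$ has a smooth positive density. We divide $\chi\nu_0$ by this density.
\end{proof}

It follows that the operator
\[
Ku(k_1):=\int(u_3+u_4-u_2)\,d\pi_{k_1}
\]
has a smooth kernel, and that
\begin{equation}\label{K}
\|u-Ku\|_{L^1(B)}\le C\|Lu\|_{L^1(\nu)} .
\end{equation}

We also need a positivity property. Let $\mathcal Z$ be the set of non-negative continuous functions with compact support in $\{(k,p):v(k)\ne v(p)\}$. On this open set, $(k,p)\mapsto(k+p,\E(k)+\E(p))$ is a submersion. For $\zeta\in\mathcal Z$ and a real bounded $h$, let $h^\zeta$ be the density of the image of $\zeta(k,p)h(k)h(p)\,dkdp$ under this map. The coarea formula gives
\begin{equation}\label{square}
\int\zeta(k_1,k_2)\zeta(k_3,k_4)\,h_1h_2h_3h_4\,d\nu_0=\int_{B\times\R}(h^\zeta)^2\ \ge\ 0 .
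\end{equation}

The next lemma plays the role of the compactness properties of Lions \cite{Li}, for a general band.

\begin{lemma}\label{three}
Let $f_n\wto f$, $g_n\wto g$ and $h_n\wto h$ in $L^\infty(B)$, and let $i,j,m$ be distinct. Then $f_n(k_i)g_n(k_j)h_n(k_m)\wto f(k_i)g(k_j)h(k_m)$ in $L^\infty(\nu_0)$.
\end{lemma}

\begin{proof}
Let $l$ be the remaining index. By Lemma \ref{geo}(a) it suffices to test with $\chi\in C_c(\cG)$. We may take the support of $\chi$ so small that $v$ is injective on the corresponding range of $k_l$. Use the coordinates $y=(k_i,k_j)$ and $p=k_m$, and put
\[
Th(y)=\int\chi(y,p)\,h(p)\,\delta(\Omega(y,p))\,dp .
\]
The tested product is $\int(f_n\otimes g_n)\,Th_n\,dy$, and $f_n\otimes g_n\wto f\otimes g$. So it is enough to show that $h_n\wto0$ implies $Th_n\to0$ in $L^2(B^2)$.

We have $\|Th\|_{L^2}^2=\int h(p)h(p')\,d\mu$, where $\mu$ is the image under $(y,p,p')\mapsto(p,p')$ of the finite measure
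\[
\chi(y,p)\chi(y,p')\,\delta(\Omega(y,p))\,\delta(\Omega(y,p'))\,dy\,dp\,dp' .
\]
This projection, restricted to $\{\Omega(y,p)=\Omega(y,p')=0\}$, is a submersion wherever $\nabla_y\Omega(y,p)$ and $\nabla_y\Omega(y,p')$ are linearly independent. Up to a fixed sign in each block, these vectors are
\[
(v_i-v_l,\ v_j-v_l)\qquad\text{and}\qquad(v_i-v_l',\ v_j-v_l') .
\]
In both, the difference of the two blocks is $v_i-v_j\ne0$. So they are dependent only if they are equal. In that case $v_l=v_l'$, hence $k_l=k_l'$ and $p=p'$. For fixed $y$, the points $p,p'$ range over a hypersurface of dimension $d-1\ge1$, so $\{p=p'\}$ is null. Therefore $\mu$ has a density in $L^1(B^2)$. Since $h_n\otimes h_n\wto0$, we get $\|Th_n\|_{L^2}\to0$.
\end{proof}

\subsection{Local equilibria}

For integrable $\psi$, and under slightly different hypotheses on $\E$, the following lemma is due to Spohn \cite{Sp}. We need it without integrability.

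\begin{lemma}\label{inv}
If $\psi:B\to\R$ is measurable and $L\psi=0$ $\nu$-a.e., then $\psi=a+c\,\E$ a.e.\ with $a,c\in\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{geo}(b), $\pi_{k_1}(\max_{j\ge2}|\psi_j|>N)\le C|\{|\psi|>N\}|$, which is less than $1$ for large $N$. Hence $|\psi|\le3N$ a.e. By \eqref{K}, $\psi=K\psi$ is smooth, and so $L\psi=0$ on all of $\cM$.

If $v(k)\ne v(p)$, then $(k,p,k+q,p-q)\in\cM$ for $q$ in a hypersurface through $0$ with normal $v(k)-v(p)$. Differentiating $L\psi=0$ along it gives
\begin{equation}\label{par}
\nabla\psi(k)-\nabla\psi(p)\in\R\,\big(v(k)-v(p)\big).
\end{equation}
Take $p_1,p_2,p_3$ with non-collinear velocities, and add the relations \eqref{par} along the sides of this triangle. We find that the three proportionality factors have a common value $c$. So $\nabla\psi-cv$ takes one value $\xi$ at $p_1,p_2,p_3$. For a.e.\ $k$, \eqref{par} shows that $\nabla\psi(k)-cv(k)-\xi$ is a multiple of each vector $v(k)-v(p_j)$. These are not all parallel, so $\nabla(\psi-c\,\E)=\xi$ on $B$. Periodicity gives $\xi=0$.
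\end{proof}

For the parabolic band in $\R^3$, the zeros of $R$ were classified by Lu \cite{Lu}. We only need the following dichotomy.

\begin{lemma}\label{zero}
If $0\le f\le1$ and $R(f)=0$ $\nu$-a.e., then $f$ is an indicator function or a Fermi--Dirac function.
\end{lemma}

\begin{proof}
Suppose that $Y=\{0<f<1\}$ has positive measure. We show that it has full measure. Lemma \ref{inv}, applied to $\log(f/\bar f)$, then concludes the proof. At a collision with $R(f)=0$ we have
\begin{equation}\label{rule}
k_1,k_3\in Y\ \Longrightarrow\ \one_Y(k_2)=\one_Y(k_4),\qquad\qquad k_2,k_3,k_4\in Y\ \Longrightarrow\ k_1\in Y .
\end{equation}

First, $Y$ contains an open set, up to a null set. Indeed, \eqref{square} with $h=\one_Y$ gives $\nu_0(Y^4\cap\cM)>0$. So for some $0\le\chi\in C_c^\infty(\cG)$ the function
\[
a(k_1)=\int\chi\,\one_Y(k_2)\one_Y(k_3)\one_Y(k_4)\,\delta(\Omega)\,dk_3dk_4
\]
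is not identically zero. If $\one_Y$ is replaced by a continuous $\varphi$ with values in $[0,1]$, we obtain a continuous function. By \eqref{sub}, it differs from $a$ by at most $C\|\varphi-\one_Y\|_{L^1}$, uniformly in $k_1$. Thus $a$ is continuous. By \eqref{rule}, a.e.\ point of $\{a>0\}$ belongs to $Y$. Let $O\subset\{a>0\}$ be a ball on which $\nabla^2\E$ is invertible.

Now fix any $p_0\in B$. Choose $k_0\in O$ and $\xi_0\ne0$ orthogonal to $v(p_0)-v(k_0)$. For $s\neq0$,
\[
\frac1s\,\Omega(k,\,p+s\xi,\,k+s\xi,\,p)=\int_0^1\xi\cdot\big(v(p+\tau s\xi)-v(k+\tau s\xi)\big)d\tau .
\]
The right hand side is smooth. It vanishes at $(k,p,\xi,s)=(k_0,p_0,\xi_0,0)$, where its $k$-gradient is $-\nabla^2\E(k_0)\xi_0\ne0$. By the implicit function theorem, for all $(p,\xi)$ near $(p_0,\xi_0)$ and all small $s>0$ there is a collision with
\[
k_4=p,\qquad k_2=p+s\xi,\qquad k_1,k_3\in O,\qquad v_1\ne v_3 .
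\]
By \eqref{sub} and \eqref{rule}, $\one_Y(p+s\xi)=\one_Y(p)$ for almost all such $(p,\xi,s)$. Letting $s\to0$, we get $\xi\cdot\nabla\one_Y=0$ in the sense of distributions near $p_0$, for all $\xi$ near $\xi_0$. So $\one_Y$ is a.e.\ constant near each point of $B$, and hence on $B$.
\end{proof}

\begin{lemma}\label{phon}
Assume (P), and let $x$ be a point at which the absolute continuity in (P) holds. If $f$ is an indicator function with $R(f)=0$ $\nu$-a.e.\ and $r(f)=0$ $\sigma_x$-a.e., then $f=0$ or $f=1$ a.e.
\end{lemma}

\begin{proof}
For an indicator function, $r(f)=0$ means $f=f'$. So for a.e.\ $z\in(\E_-,\E_+-\omega)$, the function $f$ takes one and the same value $m_z$-a.e.\ and $m_{z+\omega}$-a.e. As $2\omega\le\E_+-\E_-$, it follows that $f=G(\E)$ for an $\omega$-periodic $G:\R\to\{0,1\}$.

Let $I\subset(\E_-,\E_+)$ be a compact interval of length $\omega$. For $z,z'\in I$, choose $k,p$ with energies $z,z'$ and linearly independent velocities. At $q=0$, the map
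\[
(k,p,q)\mapsto\big(\E(k),\E(p+q),\E(k+q),\E(p)\big)
\]
is a submersion into $\R^4$. Hence the four energies define a submersion from an open subset of $\cM$ onto a neighbourhood of $(z,z',z,z')$ in the hyperplane $\{z_1+z_2=z_3+z_4\}$. Since $f$ is an indicator function, $R(f)=0$ implies $f_1f_2\bar f_3\bar f_4=0$. By compactness there is $s_0>0$ such that
\[
G(z)\bar G(z+s)\,\bar G(z')G(z'+s)=0\qquad\text{for a.e. }(z,z',s)\in I\times I\times(-s_0,s_0).
\]
By periodicity, $\int_IG\,\bar G(\cdot+s)$ and $\int_I\bar G\,G(\cdot+s)$ both equal $\frac12\int_I|G(\cdot+s)-G|$. Integrating in $z,z'$, we see that this quantity vanishes for a.e.\ small $s$. So $G$ is constant.
\end{proof}

\subsection{Compactness and coercivity}

The gain term of $Q_e$ is not compact: the oscillations $h=e^{in\cdot k}$ satisfy $h_1h_2/(h_3h_4)=1$ at every collision. Nevertheless, oscillations are incompatible with small entropy production.

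\begin{proposition}\label{comp}
Let $0\le f_n\le1$, $f_n\wto f$ and $R(f_n)\to0$ in $L^2(\nu)$. Then $f$ is an indicator function or a Fermi--Dirac function, and $f_n\to f$ in $L^2(B)$.
\end{proposition}

\begin{proof}
The quartic terms of $R$ cancel:
\begin{equation}\label{cubic}
R(f)=f_1f_2-f_3f_4-f_1f_2f_3-f_1f_2f_4+f_1f_3f_4+f_2f_3f_4 .
\end{equation}
So $R(f)=0$ by Lemma \ref{three}, and Lemma \ref{zero} applies. If $f$ is an indicator function, then $\int|f_n-f|=\int(1-2f)(f_n-f)\to0$, and we are done.

Otherwise $0<f<1$. Put $h_n=f_n-f\wto0$, and pass to a subsequence such that $h_n^2\wto w\ge0$. We must show that $w=0$. By \eqref{cubic},
\[
R(f_n)=\sum_{J\subset\{1,2,3,4\},\ 1\le|J|\le3}R_J\prod_{j\in J}h_n(k_j),
\]
where the coefficients $R_J$ are bounded and independent of $n$. Two of them are
\[
R_{\{1\}}=f_2\bar f_3\bar f_4+\bar f_2f_3f_4>0,\qquad R_{\{2,3,4\}}=1 .
\]
We multiply by $h_n(k_1)\zeta(k_1,k_2)\zeta(k_3,k_4)$ with $\zeta\in\mathcal Z$, and integrate against $\nu_0$. The left hand side tends to zero, because $R(f_n)$ is bounded and tends to zero in measure. The term $J=\{2,3,4\}$ is non-negative by \eqref{square}. Every other term involves at most three of the variables, so Lemma \ref{three} applies to it. If $J\ne\{1\}$, such a term contains a factor $h_n(k_j)$, $j\ne1$, to the first power, and it tends to zero. We are left with
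\[
\int\zeta(k_1,k_2)\zeta(k_3,k_4)\,R_{\{1\}}\,w(k_1)\,d\nu_0\le0\qquad\text{for all }\zeta\in\mathcal Z .
\]
Thus $w(k_1)=0$ $\nu_0$-a.e.\ on $\cG$. By Lemma \ref{geo}, $w=0$ a.e.\ on $B$.
\end{proof}

Let $F$ be a Fermi--Dirac function, let $0\le f\le1$, and put $u=(f-F)/(F\bar F)$. Taylor's formula gives
\[
\big|R(f)-F_1F_2\bar F_3\bar F_4\,Lu\big|\le C\sum_{j=1}^4|f_j-F_j|^2 .
\]
Hence, uniformly for bounded parameters $a,\beta$,
\begin{equation}\label{taylor}
\|Lu\|_{L^1(\nu)}\le C\big(\|R(f)\|_{L^2(\nu)}+\|f-F\|_{L^2(B)}^2\big).
\end{equation}

\begin{proposition}\label{coer}
For every $N$ there is $C$ such that, for all Fermi--Dirac functions $F$ with $|a|,|\beta|\le N$ and all $0\le f\le1$,
\[
\|f-F\|_{L^2(B)}\le C\big(\|R(f)\|_{L^2(\nu)}+\|f-F\|_{H^{-1}(B)}\big).
\]
\end{proposition}

\begin{proof}
The polynomial $R$ is affine in each variable, with slopes at most $1$ in absolute value. At $F$, its slope in the first variable is at least some $c_N>0$. Therefore
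\[
c_N|f_1-F_1|\le|R(f)|+\sum_{j=2}^4|f_j-F_j| .
\]
We integrate against $\pi_{k_1}$, use Lemma \ref{geo}(b), and take the $L^2$ norm in $k_1$. This yields
\begin{equation}\label{21}
\|f-F\|_{L^2}\le C\big(\|R(f)\|_{L^2(\nu)}+\|f-F\|_{L^1}\big).
\end{equation}

If the proposition fails, there are $f_n,F_n$ such that $\eps_n=\|f_n-F_n\|_{L^2}>0$ and
\[
\|R(f_n)\|_{L^2(\nu)}+\|f_n-F_n\|_{H^{-1}}\le\eps_n/n .
\]
We may assume that the parameters converge, so that $F_n\to F$ smoothly and $f_n\wto F$. Proposition \ref{comp} gives $\eps_n\to0$. The functions $u_n=(f_n-F_n)/(\eps_nF_n\bar F_n)$ are bounded in $L^2$ and tend to zero in $H^{-1}$, so $Ku_n\to0$ uniformly. By \eqref{taylor}, $Lu_n\to0$ in $L^1(\nu)$. Then \eqref{K} gives $u_n\to0$ in $L^1$. Dividing \eqref{21} by $\eps_n$, we obtain $1\le o(1)$, a contradiction.
\end{proof}

\section{Entropy decay}

Let $\Sigma=(0,1)\times\T$. We use the following form of the averaging lemma of \cite{DL2}.

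\begin{lemma}\label{aver}
Let $g_n$ be bounded in $L^2(\Sigma\times B)$, with $(\partial_t+v\cdot\nabla_x)g_n$ bounded in $L^2(\Sigma;H^{-1}(B))$. Then $g_n$ is relatively compact in $L^2_{\rm loc}(\Sigma;H^{-1}(B))$.
\end{lemma}

\begin{proof}
We may cut off in time. It suffices to prove compactness of $\int g_n\varphi\,dk$ for smooth $\varphi$. Let $G_n=(\partial_t+v\cdot\nabla_x)g_n$, let $(\tau,\xi)\neq0$ be the Fourier variables of $(t,x)$, and put $\ell(k)=(\tau+\xi\cdot v(k))/|(\tau,\xi)|$. Each set $\{\ell=0\}$ is null. By compactness of the unit sphere, $\mu(s):=\sup_{(\tau,\xi)}|\{|\ell|\le s\}|\to0$ as $s\to0$. Split $\varphi$ with a smooth cutoff in $\ell/s$, and use the equation away from $\ell=0$. This gives
\[
\Big|\int\hat g_n\varphi\,dk\Big|\le C\mu(s)^{1/2}\|\hat g_n\|_{L^2(B)}+\frac{C_s}{|(\tau,\xi)|}\|\hat G_n\|_{H^{-1}(B)} .
\]
Hence the high frequencies are uniformly small in $L^2$.
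\end{proof}

\begin{lemma}\label{matrix}
There is an open interval $J$ of regular values of $\E$ on which $A(z)=\int v\otimes v\,dm_z$ is positive definite. Moreover, the functions $1$, $\E$, and the components of $v$ and $\E v$ are linearly independent.
\end{lemma}

\begin{proof}
By Sard's theorem and (A1), there is $k_0$ such that $z_0=\E(k_0)$ is a regular value and $\xi'\cdot v(k_0)\ne0$ for all $\xi'\in L^*\setminus\{0\}$. Suppose that $A(z_0)\xi=0$ with $\xi\ne0$. Then $\xi$ is tangent to the compact hypersurface $\{\E=z_0\}$, which is therefore invariant under the closure of $\R\xi$ in $B$. This closure is a subtorus, so it contains $\R\xi'$ for some $\xi'\in L^*\setminus\{0\}$. Then $\xi'\cdot v(k_0)=0$, a contradiction. We take for $J$ a small neighbourhood of $z_0$.

Suppose that $a+c\,\E+(\xi+\E\xi')\cdot v=0$. Multiply by $a+c\,\E$ and integrate. Since $\int v\,\Phi(\E)\,dk=0$ for every continuous $\Phi$, we get $a=c=0$. Then $A(z)(\xi+z\xi')=0$ on $J$, so $\xi=\xi'=0$.
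\end{proof}

\begin{proposition}\label{rigid}
Let $f_n$ be solutions with $f_n(0)\in\X$ and $\int_0^1\D(f_n)\,dt\to0$. Then a subsequence converges in $L^2(\Sigma\times B)$ to a global equilibrium $F\in\X$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Strong convergence.} The fields $\nabla U_{f_n}$ are uniformly bounded, so Lemma \ref{aver} applies. After extraction, there is $f$ such that for a.e.\ $(t,x)$
\[
f_n(t,x,\cdot)\wto f(t,x,\cdot),\qquad R(f_n(t,x,\cdot))\to0\ \text{ in }L^2(\nu).
\]
By Proposition \ref{comp} and dominated convergence, $f_n\to f$ in $L^2(\Sigma\times B)$. Moreover, $f(t,x,\cdot)$ is an indicator function or a Fermi--Dirac function for a.e.\ $(t,x)$. In the limit we have $\D(f(t))=0$ and $f(t)\in\X$ for a.e.\ $t$. By \eqref{QD}, $\cT_Uf=0$ with $U=U_f$.

\textbf{Step 2: The limit is not an indicator function.} The function
\[
\theta=\one_{\{0<f<1\}}=\lim_{j\to\infty}\big(1-(1-f\bar f)^j\big)
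\]
satisfies $\cT_U\theta=0$ by \eqref{chain}. By Step 1 it does not depend on $k$. Hence $\partial_t\theta+v(k)\cdot\nabla_x\theta=0$ for every $k$. As $v(B)$ has interior points, $\theta$ is constant.

Suppose that $\theta=0$. In case (I) this contradicts $\rS(f)\ge\eta$. In case (P), Lemma \ref{phon} shows that $f$ does not depend on $k$. The argument just given for $\theta$ then yields $f\equiv0$ or $f\equiv1$, which contradicts the bounds on the mass. So $\theta=1$, and $f(t,x,\cdot)$ is a Fermi--Dirac function for a.e.\ $(t,x)$.

\textbf{Step 3: The parameters are constant.} We have no integrability for the parameters, so we work with $f$ itself. Test $\cT_Uf=0$ with $\Phi(\E)$, for smooth $\Phi$. The terms $\int v\,\Phi(\E)f\,dk$ and $\int v\,\Phi'(\E)f\,dk$ vanish, because $f$ depends on $k$ only through $\E$. So $\partial_t\int\Phi(\E)f\,dk=0$ for all $\Phi$, and $f$ is independent of $t$. Then $U\in C^1(\T)$ is independent of $t$ as well, and we can write
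\[
f=G(x,\E+U(x)),\qquad G(x,z)=\frac1{1+e^{\beta(x)z-\alpha(x)}} .
\]
Let $\zeta(x,z)$ be a $C^1$ vector field with compact support in $\mathcal O=\{(x,z):z-U(x)\in J\}$. We test the stationary equation with $\zeta(x,\E+U)\cdot v$. Integration by parts in $k$ shows that $A'(z)=\int\nabla^2\E\,dm_z$ on $J$. With the coarea formula we obtain
\begin{align*}
0&=\iint f\,\Big(v\otimes v:(\nabla_x\zeta)(x,\E+U)-\nabla U\cdot\nabla^2\E\,\zeta(x,\E+U)\Big)dkdx\\
&=\iint G(x,z)\,\operatorname{div}_x\big(A(z-U(x))\,\zeta(x,z)\big)\,dzdx .
\end{align*}
Since $A$ is invertible on $J$, this means that $\nabla_xG=0$ in $\mathcal O$. The values of $G(x,\cdot)$ at two points determine $\alpha(x)$ and $\beta(x)$. So these functions are a.e.\ constant near each point of $\T$, and hence on $\T$. In case (P), the identity $r(f)=0$ gives $e^{(1-\beta)\omega}=1$, that is, $\beta=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
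Existence was proved in Theorem \ref{exist}.

\textbf{Step 1: The equilibria.} Let $f$ be a solution with $f_0\in\X$. Since $\rH$ is bounded on $\{0\le f\le1\}$, Lemma \ref{Hthm} gives $\int_0^\infty\D(f)\,dt<\infty$. Proposition \ref{rigid}, applied to $f(\cdot+n)$, produces a global equilibrium $f_\infty$ with the mass of $f_0$ and, in case (I), its energy. It is unique by Lemma \ref{rel}.

Global equilibria are stationary solutions with $\D=0$. So by Proposition \ref{rigid}, any sequence $F_n$ of equilibria in $\X$ has a subsequence converging in $L^2$ and a.e.\ to an equilibrium $F\in\X$. Then $U_{F_n}\to U_F$ in $C^1$. The a.e.\ convergence of $\log(F_n/\bar F_n)=\alpha_n-\beta_n(\E+U_{F_n})$ shows that $(\alpha_n,\beta_n)\to(\alpha,\beta)$. Thus the equilibria in $\X$ form a compact subset of $C^1(\T\times B)$, with bounded parameters. In particular, the constants in \eqref{equiv}, \eqref{taylor} and Proposition \ref{coer} are uniform over this set.

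\textbf{Step 2: A sequence violating \eqref{key}.} We claim that \eqref{key} holds at $t=0$ with some $\gamma\in(0,1)$, for all solutions with data in $\X$. If not, there are solutions $f_n$, with equilibria $F_n$, such that
\[
\rH(f_n(0))-\rH(f_n(1))<\frac{\eps_n^2}n,\qquad\eps_n^2:=\rH(f_n(0))-\rH(F_n)>0 .
\]
Put $g_n=(f_n-F_n)/\eps_n$. By Lemma \ref{Hthm} and \eqref{equiv}, for $n\ge2$,
\begin{equation}\label{norm}
\frac1{\eps_n^2}\int_0^1\D(f_n)\,dt\le\frac1n,\qquad\frac1C\le\|g_n(t)\|_{L^2(\T\times B)}\le C\quad\text{for }t\in[0,1].
\end{equation}
The sequence $\eps_n$ is bounded. By Proposition \ref{rigid} and Step 1, after extraction both $f_n$ and $F_n$ converge to global equilibria in $\X$. These have the same mass and, in case (I), the same energy, so they are one function $F$. Hence $\|f_n-F_n\|_{L^2(\Sigma\times B)}\to0$, and \eqref{norm} gives $\eps_n\to0$.

\textbf{Step 3: The linearized equation.} We have
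\[
\cT_{U_{f_n}}g_n=\nabla\phi_{g_n}\cdot\nabla_kF_n+\frac{Q(f_n)}{\eps_n}.
\]
The last term tends to zero in $L^2$ by \eqref{QD} and \eqref{norm}. The fields $\nabla U_{f_n}$ are uniformly bounded and converge to $\nabla U_F$ in $L^2(\Sigma)$. By Lemma \ref{aver}, a subsequence of $g_n$ converges to some $g$, weakly in $L^2(\Sigma\times B)$ and strongly in $L^2_{\rm loc}(\Sigma;H^{-1}(B))$. The limit satisfies
\[
\cT_{U_F}g=-\beta F\bar F\,v\cdot\nabla\phi_g .
\]
Since $F\bar F$ is a positive smooth function of $\E+U_F$, the function $u=g/(F\bar F)$ solves
\begin{equation}\label{lin}
\cT_{U_F}u+\beta\,v\cdot\nabla\phi_g=0 .
\end{equation}
Let $u_n=g_n/(F_n\bar F_n)$, which converges weakly to $u$. By \eqref{taylor} and \eqref{norm}, $Lu_n\to0$ in $L^1(\nu\,dxdt)$. So $Lu=0$, and Lemma \ref{inv} gives $u=a(t,x)+c(t,x)\E$ with $a,c\in L^2(\Sigma)$.

\textbf{Step 4: The limit vanishes.} Inserting this form into \eqref{lin}, we get
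\[
\partial_ta+\E\,\partial_tc+v\cdot(\nabla a-c\nabla U_F+\beta\nabla\phi_g)+\E\,v\cdot\nabla c=0 .
\]
By Lemma \ref{matrix}, each coefficient vanishes. Hence $c$ is constant, and for some function $a_0$,
\begin{equation}\label{form}
u+\beta\phi_g=a_0(t)+c\,(\E+U_F).
\end{equation}
Conservation of mass gives $\iint g\,dkdx=0$ for a.e.\ $t$. We claim that also
\begin{equation}\label{orth}
c\iint(\E+U_F)\,g\,dkdx=0 .
\end{equation}
In case (I), conservation of energy and \eqref{Wexp} give $\iint(\E+U_{F_n})g_n=O(\eps_n)$, and \eqref{orth} follows. In case (P), Taylor's formula gives
\[
\frac{r(f_n)}{\eps_n}=e^{-\E'}F_n\bar F_n'\,(u_n-u_n')+O\big(\eps_n(g_n^2+g_n'^2)\big).
\]
By \eqref{norm}, it follows that
\begin{equation}\label{uu}
u=u'\qquad\text{almost everywhere for }\sigma_x\,dxdt .
\end{equation}
Since $\sigma_x$ charges $\{\E'=\E+\omega\}$, this forces $c=0$, and \eqref{orth} holds again.

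We now multiply \eqref{form} by $g$ and integrate:
\[
\iint\frac{g^2}{F\bar F}\,dkdx+\beta\int\phi_g\rho_g\,dx=0 .
\]
The second term is non-negative because $\beta\kappa\ge0$. Thus $g=0$.

\textbf{Step 5: Conclusion.} Apply Proposition \ref{coer} at a.e.\ $(t,x)$ and integrate:
\[
\int_{1/3}^{2/3}\|g_n\|^2_{L^2(\T\times B)}dt\le\frac C{\eps_n^2}\int_0^1\D(f_n)\,dt+C\int_{1/3}^{2/3}\|g_n\|^2_{L^2(\T;H^{-1}(B))}dt .
\]
The right hand side tends to zero, which contradicts \eqref{norm}. This proves the claim of Step 2. As $\X$ is invariant, \eqref{key} holds for all $t\ge0$. By iteration and the monotonicity of $\rH$,
\[
\rH(f(t))-\rH(f_\infty)\le(1-\gamma)^{t-1}\big(\rH(f_0)-\rH(f_\infty)\big).
\]
Together with \eqref{equiv}, this is \eqref{decay} with $\lambda=-\frac12\log(1-\gamma)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{bip}}]
Sections 3 and 4 do not use the connectedness of $B$. Section 5 and Lemmas \ref{aver} and \ref{matrix} are applied in each band. Only two places need an addition.

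In Proposition \ref{rigid}, Steps 1 and 2 show that on each band the limit $f$ is identically $0$, identically $1$, or a Fermi--Dirac function for a.e.\ $(t,x)$. The beginning of Step 3 then shows that $f$ is stationary on both bands, so $U$ is stationary. The rest of Step 3 gives $f=1/(1+e^{\E+U-\alpha_j})$ on band $j$, with $\alpha_j\in[-\infty,\infty]$. The identity $r(f)=0$ on a set of interband transitions of positive measure forces $\alpha_1=\alpha_2$. The bounds on the mass make this value finite.

In Step 4 of the last proof, we obtain $c=0$ and $u+\phi_g=a_j(t)$ on band $j$. Applying \eqref{uu} to the interband transitions gives $a_1=a_2$. So \eqref{form} holds on $B\times\{1,2\}$, and the proof ends as before.
\end{proof}

\section{Examples}

\begin{lemma}\label{tb}
For every $d\ge2$, the band \eqref{TB} with $b=1$ satisfies the conditions on $\E$ and $b$ in (A1), (A2) and (P).
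\end{lemma}

\begin{proof}
We have $\det\nabla^2\E=\prod_j\cos k^{(j)}\ne0$ a.e. Each interior energy surface contains points $(s,s,\dots,s)$ and $(-s,s,\dots,s)$ with $0<s<\pi$, and their velocities are linearly independent.

To bound the collision frequency, it suffices to show that the law of $\Omega$ under $dk_2dk_3$ has a density bounded uniformly in $k_1$. Its Fourier transform is $\prod_jI(\tau,k_1^{(j)})$, where $I$ is the corresponding integral for $d=1$. Writing $k_1=k$ and $k_2=2s-k$, and integrating in $k_3$, we find
\[
|I(\tau,k)|=\frac1\pi\Big|\int_0^\pi J_0(2\tau\cos s)\,e^{-i\tau\cos(2s-k)}ds\Big| ,
\]
where $J_0$ is the Bessel function. Let $|\tau|\ge1$. As $|J_0(y)|\le C|y|^{-1/2}$, the region $|\cos s|\le|\tau|^{-1/4}$ contributes $O(|\tau|^{-5/8})$. Elsewhere we use
\[
J_0(y)=|y|^{-1/2}\big(c_+e^{i|y|}+c_-e^{-i|y|}\big)+O(|y|^{-3/2}).
\]
The remainder contributes $O(|\tau|^{-9/8})$. The main terms have the phases $\tau(\pm2\cos s-\cos(2s-k))$. The bracket is a trigonometric polynomial with the four frequencies $\pm1,\pm2$, so its first four derivatives never vanish simultaneously. By van der Corput's lemma \cite[Chapter VIII]{St}, the integral of the oscillating factor over any interval is $O(|\tau|^{-1/4})$, uniformly in $k$. The amplitude is piecewise monotone and $O(|\tau|^{-3/8})$. Altogether $|I(\tau,k)|\le C|\tau|^{-5/8}$. Since $5d/8>1$, the Fourier transform is integrable, uniformly in $k_1$.
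\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sharp}}]
(a) The example is an instance of Peierls' observation \cite{Pe} that a current cannot decay without Umklapp processes. For a small vector $\xi\ne0$, let
\[
Y=\{k\in(-\pi,\pi)^d:\ \E(k)<\xi\cdot k\}.
\]
This set is open and non-empty. Since $\E(k)\ge2|k|^2/\pi^2$, we have $|k|\le C|\xi|$ and $\E\le C|\xi|^2$ on $Y$. In particular, \eqref{low} holds. If $k_1,k_2\in Y$, conservation of energy gives $|k_3|,|k_4|\le C|\xi|$. Then $k_1+k_2=k_3+k_4$ holds in $\R^d$, so the collision conserves $\E(k)-\xi\cdot k$. Hence $k_3$ and $k_4$ cannot both lie outside $Y$. By symmetry $R(\one_Y)=0$, and $\one_Y$ is a stationary solution. Finally, $\int_Y\nabla(\E-\xi\cdot k)\,dk=0$, so the current is $\xi|Y|\ne0$.

(b) By Dirichlet's approximation theorem there are $\tau_n\to\infty$ with $e^{i\tau_n\omega_j}\to1$ for all $j$. Put $h=\E+V$ and
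\[
f_n^0=\frac1{1+e^{h-\alpha_n-\cos(\tau_nh)}},
\]
where $\alpha_n\in[\alpha-1,\alpha+1]$ is chosen so that $\rM(f_n^0)=\rM(F)$. These functions lie between the equilibria with parameters $\alpha\pm2$, and $\cT_Vf_n^0=0$. Moreover,
\[
|r(f_n^0)|\le C|\cos(\tau_nh)-\cos(\tau_nh')|\le C\max_j|e^{i\tau_n\omega_j}-1|\qquad\sigma_x\text{-a.e.},
\]
so $Q_l(f_n^0)\to0$ uniformly. Let $f_n$ be the solution with datum $f_n^0$. By \eqref{lip} and Gr\"onwall's lemma, $f_n(t)-f_n^0\to0$ in $L^1$, and hence in $L^2$, for each $t$. On the other hand,
\[
\|f_n^0-F\|_{L^2}\ge c\,\|\alpha_n-\alpha+\cos(\tau_nh)\|_{L^2} .
\]
Since $v\neq0$ a.e., the law of $h$ is absolutely continuous. By the Riemann--Lebesgue lemma, the variance of $\cos(\tau_nh)$ tends to $1/2$. So $\|f_n^0-F\|_{L^2}$ stays bounded away from zero, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BDG} N. Ben Abdallah, P. Degond, S. G\'enieys. An energy-transport model for semiconductors derived from the Boltzmann equation. \emph{J. Stat. Phys.} 84 (1996), 205--231.
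\bibitem{BDeG} N. Ben Abdallah, L. Desvillettes, S. G\'enieys. On the convergence of the Boltzmann equation for semiconductors toward the energy transport model. \emph{J. Stat. Phys.} 98 (2000), 835--870.
\bibitem{BL} T. Borsoni, B. Lods. Quantitative relaxation towards equilibrium for solutions to the Boltzmann--Fermi--Dirac equation with cutoff hard potentials. arXiv:2402.06807.
\bibitem{DV} L. Desvillettes, C. Villani. On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation. \emph{Invent. Math.} 159 (2005), 245--316.
\bibitem{DL1} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{DL2} R. J. DiPerna, P.-L. Lions. Global weak solutions of Vlasov--Maxwell systems. \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.
\bibitem{Do} J. Dolbeault. Kinetic models and quantum effects: a modified Boltzmann equation for Fermi--Dirac particles. \emph{Arch. Ration. Mech. Anal.} 127 (1994), 101--131.
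\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} 153 (2017).
\bibitem{Gu} Y. Guo. The Vlasov--Poisson--Boltzmann system near Maxwellians. \emph{Comm. Pure Appl. Math.} 55 (2002), 1104--1135.
\bibitem{Ju} A. J\"ungel. \emph{Transport Equations for Semiconductors}. Springer, 2009.
\bibitem{Li} P.-L. Lions. Compactness in Boltzmann's equation via Fourier integral operators and applications, III. \emph{J. Math. Kyoto Univ.} 34 (1994), 539--584.
\bibitem{Lu} X. Lu. On spatially homogeneous solutions of a modified Boltzmann equation for Fermi--Dirac particles. \emph{J. Stat. Phys.} 105 (2001), 353--388.
\bibitem{LMS} J. Lukkarinen, P. Mei, H. Spohn. Global well-posedness of the spatially homogeneous Hubbard--Boltzmann equation. arXiv:1212.2575.
\bibitem{Ma} A. Majorana. Space homogeneous solutions of the Boltzmann equation describing electron--phonon interactions in semiconductors. \emph{Transport Theory Statist. Phys.} 20 (1991), 261--279.
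\bibitem{MPS} P. A. Markowich, F. Poupaud, C. Schmeiser. Diffusion approximation of nonlinear electron phonon collision mechanisms. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 29 (1995), 857--869.
\bibitem{MRS} P. A. Markowich, C. A. Ringhofer, C. Schmeiser. \emph{Semiconductor Equations}. Springer, 1990.
\bibitem{MN} C. Mouhot, L. Neumann. Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus. \emph{Nonlinearity} 19 (2006), 969--998.
\bibitem{NS} L. Neumann, C. Schmeiser. Convergence to global equilibrium for a kinetic fermion model. \emph{SIAM J. Math. Anal.} 36 (2005), 1652--1663.
\bibitem{OW} Z. Ouyang, L. Wu. On the quantum Boltzmann equation near Maxwellian and vacuum. \emph{J. Differential Equations} 316 (2022), 471--551.
\bibitem{Pe} R. Peierls. Zur kinetischen Theorie der W\"armeleitung in Kristallen. \emph{Ann. Physik} 3 (1929), 1055--1101.
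\bibitem{PT} M. Pirner, G. Toshpulatov. Hypocoercivity for the non-linear semiconductor Boltzmann equation. arXiv:2411.11023.
\bibitem{Po} F. Poupaud. On a system of nonlinear Boltzmann equations of semiconductor physics. \emph{SIAM J. Appl. Math.} 50 (1990), 1593--1606.
\bibitem{Sp} H. Spohn. Collisional invariants for the phonon Boltzmann equation. \emph{J. Stat. Phys.} 124 (2006), 1131--1135.
\bibitem{St} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\bibitem{T} G. Toshpulatov. Convergence to global equilibrium for the semiconductor Boltzmann equation. arXiv:2606.01448.
\end{thebibliography}

\end{document}
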